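\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\Build}{\textnormal{\textsc{Build}}}

\begin{document}
\title{\bf A Polynomial-Time Algorithm for Nontrivial Well-Supported Nash Equilibria in Multi-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact Nash equilibria are hard to compute, which makes it important to know what can be guaranteed in polynomial time. In an $\eps$-well-supported Nash equilibrium, no player ever uses an action that pays more than $\eps$ less than a best response. For payoffs in $[0,1]$, every profile meets this requirement with $\eps=1$. Efficient algorithms with a constant $\eps<1$ have long been known for two players but, to our knowledge, not for three or more. We give such an algorithm for every number of players. It is deterministic, and in a $k$-player game it finds a $(1-2^{-O(k^2)})$-well-supported Nash equilibrium, whatever the number of actions. For three players the guarantee is $0.99$. The running time is polynomial in the size of the payoff tables, and nearly linear in their number of entries for fixed $k$. We also show that, under the exponential-time hypothesis for PPAD, polynomial-time guarantees must approach $1$ at least exponentially fast in $k$.
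\end{abstract}

\section{Introduction}
Every finite game has a Nash equilibrium~\cite{Nash}, but finding one is PPAD-hard, already for two players~\cite{DGP,CDT}. Much of the algorithmic work on the problem therefore concerns approximate equilibria.

Two additive notions are standard, both for payoffs scaled to $[0,1]$. An $\eps$-Nash equilibrium ($\eps$-NE) requires that the mixed strategy of each player be within $\eps$ of optimal. An $\eps$-well-supported Nash equilibrium ($\eps$-WSNE) requires this of every action that she plays. The second notion is more demanding, because a player cannot make up for a bad action by mixing it with good ones. Both are vacuous at $\eps=1$.

For two players, both notions have been studied at length. Polynomial-time guarantees for $\eps$-NE went from $\frac12$~\cite{DMP} to $\frac13+\delta$~\cite{DFM-NE}, for any constant $\delta>0$, and recently below $0.31$~\cite{LL}. For $\eps$-WSNE, Kontogiannis and Spirakis~\cite{KS} obtained $\frac23$. This was improved in~\cite{FGSS,CDFFJS}, and then to $\frac12+\delta$ by Deligkas, Fasoulakis and Markakis~\cite{DFM}. See also the recent preprint of Liu~\cite{Liu} on this notion.

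For $k\geq 3$ players, progress has been confined to the weaker notion. A $(1-\frac1k)$-NE can be built by adding the players one at a time~\cite{BGR,HRS}. Li, Li and Deng~\cite{LLD} achieve $\frac12+\delta$ for three players, and Tang, Ding and Fang~\cite{TDF} achieve $1-\frac{1.58}{k}$ for large $k$. In contrast, we know of no polynomial-time algorithm that finds an $\eps$-WSNE of a three-player game for \emph{any} constant $\eps<1$.

The usual tools do not provide one. Adding a player as in~\cite{BGR,HRS} leaves an arbitrary action in her support. Searching over constant-size supports fails for every $\eps<1$, even with two players~\cite{AHLNVW}. The conversion of approximate equilibria into well-supported ones~\cite{DGP} needs far smaller errors than those above. Finally, the two-player algorithms rest on the minimax theorem, which fails against two opponents who randomize independently. Indeed, three-player minmax values are NP-hard to compute~\cite{BCIKMP,HHMS}.

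As for the limits of computation, sampling gives a quasi-polynomial algorithm for every fixed $k$ and $\eps>0$~\cite{LMM}. Rubinstein~\cite{Rub} showed that this is essentially optimal for some small constant $\eps$, under the exponential-time hypothesis (ETH) for PPAD. Deng, Li, Wang and Zhang~\cite{DLWZ} extended his bound to every $\eps<1$, with a number of players that depends on $\eps$. This leaves open whether some fixed number of players, perhaps three, already makes $\eps$-WSNE intractable for all $\eps<1$.

\subsection{Our contribution}
We show that no such number of players exists. For every $k$, a nontrivial WSNE can be computed in polynomial time.

\paragraph{The algorithm (main result).}
Algorithm 1 computes a $(1-c_k)$-WSNE of any $k$-player game, where $c_k=2^{-k^2/2-O(k\log k)}$ (Theorem~\ref{thm:main}). It runs in polynomial time even when $k$ is part of the input. With other parameters, it finds a $0.99$-WSNE of any three-player game (Theorem~\ref{thm:three}).

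In the output, each player is either \emph{low}, meaning that none of her actions pays close to $1$, or \emph{high}, meaning that none of the actions she plays pays close to $0$. This distinction comes from the two-player algorithms of~\cite{CFJ,DFM}. Also from~\cite{DFM} is the step of confining a high player to well-paying actions while trying to make her opponent low. Our new ingredient is a substitute for the minimax theorem. It nests one multiplicative-weights process per player. It either finds a product distribution that keeps some player low, or finds sets of actions, of size depending only on $k$, that keep one another high.

\paragraph{A lower bound.}
Under ETH for PPAD, there is a constant $\beta>0$ such that finding a $(1-2^{-\beta k})$-WSNE takes quasi-polynomial time for every sufficiently large $k$ (Theorem~\ref{thm:lower}). Thus the largest value of $1-\eps$ attainable in polynomial time lies between $2^{-O(k^2)}$ and $2^{-\Omega(k)}$. For $\eps$-NE it is at least $1/k$.

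\subsection{Further related work}
In succinct games with many players, a nontrivial WSNE can be out of reach. In two-action graphical games the problem is PPAD-hard for every constant $\eps<1$~\cite{DFHM-graph}, whereas in two-action polymatrix games the threshold is $\frac13$~\cite{DFHM-pure}.

The small sets of actions that we construct generalize short cycles in the digraph of a win-lose bimatrix game, whose connection to WSNE is studied in~\cite{DMP,AHLNVW}. Solving a zero-sum game by playing multiplicative weights against best responses is due to Freund and Schapire~\cite{FS}. Our lower bound replaces each player by a group and applies concentration, a technique also used in~\cite{CCT,DLWZ}.

\section{Preliminaries}
Let $[n]=\{1,\ldots,n\}$. A game has $k\geq2$ players, each with action set $[n]$, where $n\geq2$. The payoffs of player $p$ are given by a table $u_p:[n]^k\to[0,1]$ of rational numbers. Her \emph{loss} is $\ell_p=1-u_p$. A \emph{profile} $x=(x_1,\ldots,x_k)$ consists of one distribution on $[n]$ for each player. The players randomize independently, so $u_p$ and $\ell_p$ extend multilinearly to profiles. We identify an action with the distribution concentrated on it, and write $x_{-p}$ for the strategies of the players other than $p$.

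\medskip\noindent{\bf Well-supported Nash equilibria.}
A profile $x$ is an $\eps$-WSNE if
\[
u_p(a,x_{-p})\geq u_p(b,x_{-p})-\eps\qquad\text{for all } p\in[k],\ a\in\supp(x_p),\ b\in[n].
\]
Player $p$ is \emph{$c$-low} in $x$ if $\ell_p(b,x_{-p})\geq c$ for all $b\in[n]$. She is \emph{$c$-high} in $x$ if $u_p(a,x_{-p})\geq c$ for all $a\in\supp(x_p)$. If every player is $c$-low or $c$-high, then $x$ is a $(1-c)$-WSNE.

\medskip\noindent{\bf Boxes and cores.}
A \emph{box} is a product $S=S_1\times\cdots\times S_k$ of nonempty subsets of $[n]$. A profile $x$ \emph{lies in} $S$ if $\supp(x_p)\subseteq S_p$ for all $p$. A pure profile $w$ \emph{backs} action $a$ of player $p$ if
\[
u_p(a,w_{-p})\geq\tfrac16 .
\]
For $H\subseteq[k]$, an \emph{$H$-core} is a box $A$ such that, for every $p\in H$, every action in $A_p$ is backed by some pure profile of $A$.

\medskip\noindent{\bf Blocking lists.}
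Fix a parameter $\eta\in(0,\frac56]$. A profile $z$ \emph{blocks} action $a$ of player $p$ if $\ell_p(a,z_{-p})>\eta$. A pure profile that does not back $a$ therefore blocks it. A \emph{blocking list for $p$ in $S$} is a sequence $(z,r^1,\ldots,r^m)$ of profiles lying in $S$, with $m\geq0$ and each $r^i$ pure, such that every $a\in S_p$ is blocked by $z$ or fails to be backed by at least one $r^i$. In particular, every action in $S_p$ is blocked by some member of the list.

\medskip\noindent
We will use the standard regret bound for multiplicative weights. For a function $h$ and a distribution $z$, write $h(z)=\sum_c z(c)h(c)$.

\begin{lemma}[see~\cite{FS,AHK}]\label{lem:mw}
Let $B\subseteq[n]$ be nonempty, let $\gamma\in(0,\frac12]$, and let $T\geq\gamma^{-2}\ln n$. For $t=1,\ldots,T$, let $z^t$ be the distribution on $B$ with $z^t(c)$ proportional to $\prod_{s<t}(1+\gamma h_s(c))$, and let $h_t:B\to[0,1]$ be any function, possibly depending on $z^1,\ldots,z^t$. Then, for every $c\in B$,
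\[
\frac1T\sum_{t=1}^T h_t(c)\leq\frac1T\sum_{t=1}^T h_t(z^t)+2\gamma .
\]
\end{lemma}
\begin{proof}
The final weight of $c$ is at least $(1+\gamma)^{\sum_t h_t(c)}$. The final total weight is $|B|\prod_t(1+\gamma h_t(z^t))\leq n\exp(\gamma\sum_t h_t(z^t))$. Take logarithms and use $\ln(1+\gamma)\geq\gamma-\gamma^2$ and $\sum_t h_t(c)\leq T$.
\end{proof}

\section{The algorithm}
This section presents the main algorithm. Throughout, $M=k(k+1)/2$. The algorithm calls a subroutine, Algorithm 2, on a box $S$ and a nonempty set $G$ of players. The subroutine returns either a $G$-core contained in $S$, or a player $p\in G$ and a profile in $S$ that blocks every action in $S_p$. We give it in Section~\ref{sec:proof}.

\begin{tcolorbox}[title={Algorithm 1: A nontrivial WSNE for $k$ players}]
{\bf Input:} A $k$-player game.\\
{\bf Output:} A $(1-c_k)$-WSNE, where $c_k=2^{-M}(3M)^{-k}$.

\medskip
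Set $\eta=3^{-k}$ and call $\Solve([n]^k,\emptyset,\{(1,\ldots,1)\})$.

\medskip
{\bf Procedure} $\Solve(S,H,A)$:\\
{\bf 1.} Set $L=\emptyset$.\\
{\bf 2.} While the set $G=[k]\setminus L$ differs from $H$, run Algorithm 2 on $(S,G)$ and do the following.
\begin{itemize}
\item[{\bf (a)}] If it returns a player $p$ and a profile $z$, set $Z=(z)$.
\item[{\bf (b)}] If it returns a $G$-core $A'$, pick any $r\in A'$. Let $S'_q=\{a\in S_q: r\text{ backs }a\}$ for $q\in G$, and $S'_q=S_q$ for $q\notin G$.
\begin{itemize}
\item If $S'_p=\emptyset$ for some $p$, take this $p$ and set $Z=(r)$.
\item Otherwise, let $(p,Z')=\Solve(S',G,A')$, and form $Z$ by appending $r$ to $Z'$.
\end{itemize}
\item[{\bf (c)}] If $p\in H$, return $(p,Z)$ to the caller. Otherwise, add $p$ to $L$ and store $Z_p=Z$.
\end{itemize}
{\bf 3.} Halt the entire algorithm and output the following profile $x$. For every member $z$ of every list $Z_p$ with $p\in L$, each player $q$ plays $z_q$ with probability $1/M$. With the remaining probability she plays uniformly on $A_q$.
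\end{tcolorbox}

\begin{theorem}\label{thm:main}
For all $k,n\geq2$, Algorithm 1 computes a $(1-c_k)$-WSNE, where
\[
c_k=2^{-M}(3M)^{-k}=2^{-k^2/2-O(k\log k)}.
\]
It is deterministic, performs $2^{O(k)}\,n^k(\log n)^{k-1}$ arithmetic operations, and runs in time polynomial in the length of the input.
\end{theorem}

We first explain the three parts of the argument informally.
\begin{itemize}
\item {\bf Low and high players.} If the opponents of $p$ put constant probability on profiles that together block all her actions, then $p$ is low, whatever they do with the rest of their probability. Likewise, if they put constant probability on an $H$-core with $p\in H$, then $p$ is high as long as she uses only actions backed by the core.
\item {\bf Building a core.} Suppose that we never meet a profile that blocks all the actions of a player. Then every best response that we compute has a very small loss. But each response is good only against earlier strategies, so the first ones have nothing to back them. We remove this dependence for one player $j$ at a time. Multiplicative weights yields a sequence of partial cores such that \emph{every} action of $j$ suits them on average. Each partial core also supplies a response of $j$. By averaging, there are two partial cores each of which is suited by the response to the other, and we join them.
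\item {\bf Combining the two.} The profiles that make one player low may contain bad actions of a player who has to be high. So, once the players in $H$ have a core, we restrict them to actions backed by it and look for blocking lists in the smaller box. Either we find lists for everyone else, or we obtain a core for a larger set of players. A list found for a member of $H$ is passed back to the last call in which she was not in $H$, where it counts as progress.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The first part rests on the following consequence of the nonnegativity of $u_p$ and $\ell_p$.

\begin{observation}\label{obs:mix}
Let $x,z$ be profiles such that $x_q\geq\lambda_q z_q$ coordinatewise, with $\lambda_q\geq0$, for every $q\neq p$. Put $\lambda=\prod_{q\neq p}\lambda_q$. Then, for every action $a$,
\[
u_p(a,x_{-p})\geq\lambda\,u_p(a,z_{-p})\qquad\text{and}\qquad \ell_p(a,x_{-p})\geq\lambda\,\ell_p(a,z_{-p}).
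\]
\end{observation}

We now describe the subroutine. Given $(S,G)$, fix an arbitrary action in $S_q$ for every $q\notin G$, and omit these players from the notation. Rename the others so that $G=\{1,\ldots,g\}$.

For $j\in[g]$, a \emph{$j$-plan} is a nonempty list $P$ of \emph{entries} $(p,w)$, with repetitions allowed. In each entry, $p\in\{j,\ldots,g\}$ and $w=(w_j,\ldots,w_g)\in S_j\times\cdots\times S_g$. We require that $P$ be \emph{closed}:
\begin{quote}
for every entry $(p,w)$ and every $q\in\{j,\ldots,g\}$, there is an entry $(q,w')$ with $w'_q=w_q$.
\end{quote}
The entry $(p,w)$ proposes to back the action $w_p$ by the other coordinates of $w$. Closedness says that each action used in this way has a proposal of its own. Given strategies $y=(y_1,\ldots,y_{j-1})$ for the earlier players, define
\[
\cost(P;y)=\sum_{(p,w)\in P}\ell_p(y,w).
\]
This is nonnegative and linear in each $y_i$. We use the parameters
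\[
\gamma=\tfrac1{360},\qquad T=\gamma^{-2}\lceil\log_2 n\rceil,\qquad D_g=\eta,\qquad D_j=2.05\,D_{j+1}+2\eta\quad(j<g).
\]

\begin{tcolorbox}[title={Algorithm 2: A core or a blocking profile}]
{\bf Input:} A box $S$ and a set of players $G=\{1,\ldots,g\}$.\\
{\bf Output:} A $G$-core in $S$, or a player $j\in G$ and a profile in $S$ that blocks all of $S_j$.

\medskip
Compute $P=\Build(1,())$. Return the box $A$ with $A_q=\{w_q:(q,w)\in P\}$ for $q\in G$, and with only the fixed action for $q\notin G$.

\medskip
Below, a \emph{response} of player $j$ to strategies of the others is an action of least loss in $S_j$. If a response ever has loss greater than $\eta$, stop Algorithm 2 and return $j$ and the profile formed by these strategies and the response.

\medskip
{\bf Procedure} $\Build(j,y)$, where $y=(y_1,\ldots,y_{j-1})$:\\
{\bf 1.} If $j=g$, compute a response $a$ of player $g$ to $y$, and return the single entry $(g,(a))$.\\
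{\bf 2.} For $t=1,\ldots,T$:
\begin{itemize}
\item[{\bf (a)}] Let $z^t$ be the distribution on $S_j$ with $z^t(c)$ proportional to $\prod_{s<t}(1+\gamma h_s(c))$.
\item[{\bf (b)}] Let $P^t=\Build(j+1,(y,z^t))$, and let $w^t$ be the tuple in its first entry.
\item[{\bf (c)}] Let $a^t$ be a response of player $j$ to $(y,w^t)$.
\item[{\bf (d)}] For $c\in S_j$, let $f_t(c)=\min\{1,\ \cost(P^t;y,c)/(3D_{j+1})\}$, and let $h_t(c)$ be $f_t(c)$ rounded down to a multiple of $\gamma$.
\end{itemize}
{\bf 3.} Choose $s,t\in[T]$, possibly equal, that minimize $f_s(a^t)+f_t(a^s)$.\\
{\bf 4.} Return the list consisting of:
\begin{itemize}
\item $(j,(a^s,w^s))$ and $(j,(a^t,w^t))$;
\item $(p,(a^t,w))$ for every $(p,w)\in P^s$, and $(p,(a^s,w))$ for every $(p,w)\in P^t$.
\end{itemize}
\end{tcolorbox}

The next lemma is the main step of the proof. It holds for every value of $\eta$.

\begin{lemma}\label{lem:plan}
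If Algorithm 2 is not stopped during a call $\Build(j,y)$, then the call returns a $j$-plan $P$ with the following properties.
\begin{enumerate}
\item Each player $q\in\{j,\ldots,g\}$ has exactly $2^{\min(q,\,g-1)-j+1}$ entries.
\item Every entry $(j,w)$ has $\ell_j(y,w)\leq\eta$. If $j<g$, the entries of the other players contribute at most $2.05\,D_{j+1}$ to $\cost(P;y)$.
\item $\cost(P;y)\leq D_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=g$, the single entry is closed and has loss at most $\eta=D_g$. Let $j<g$.

We first check closedness. Every tuple in $P$ has $j$-th coordinate $a^s$ or $a^t$, and player $j$ has an entry for each of these. The remaining coordinates form a tuple of $P^s$ or of $P^t$. These two plans are closed, and each of their entries appears in $P$ with one coordinate prepended. Hence $P$ is closed. Player $j$ has two entries and the number of entries of every later player doubles, which gives the first property.

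The two entries of player $j$ have loss at most $\eta$, since otherwise the algorithm would have stopped. It remains to bound the other entries. By the induction hypothesis and linearity, in every round $\tau$,
\[
h_\tau(z^\tau)\leq\sum_{c\in S_j}z^\tau(c)\,\frac{\cost(P^\tau;y,c)}{3D_{j+1}}=\frac{\cost(P^\tau;y,z^\tau)}{3D_{j+1}}\leq\frac13 .
\]
Since $f_\tau\leq h_\tau+\gamma$, Lemma~\ref{lem:mw} gives
\begin{equation}\label{eq:regret}
\frac1T\sum_{\tau=1}^T f_\tau(c)\leq\frac13+3\gamma\qquad\text{for every }c\in S_j .
\end{equation}
In particular, \eqref{eq:regret} holds for each of $a^1,\ldots,a^T$. So the average of $f_\sigma(a^\tau)+f_\tau(a^\sigma)$ over all $T^2$ pairs $(\sigma,\tau)$ is at most $\frac23+6\gamma=\frac{41}{60}$, and the pair chosen in Step 3 satisfies
\[
f_s(a^t)+f_t(a^s)\leq\tfrac{41}{60}<1 .
\]
Both terms are nonnegative, so neither was truncated at $1$ in Step 2(d). Therefore
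\[
\cost(P^s;y,a^t)+\cost(P^t;y,a^s)\leq\tfrac{41}{60}\cdot3D_{j+1}=2.05\,D_{j+1}.
\]
The left-hand side is exactly the contribution of the players after $j$ to $\cost(P;y)$. This proves the second property, and adding the two entries of player $j$ proves the third.
\end{proof}

\begin{lemma}[Algorithm 2]\label{lem:core}
Let $\eta=3^{-k}$. Algorithm 2 returns one of the following:
\begin{enumerate}
\item a player $p\in G$ and a profile in $S$ that blocks every action in $S_p$;
\item a $G$-core $A\subseteq S$ in which the $i$-th player of $G$ has at most $2^{\min(i,\,g-1)}$ actions and every player outside $G$ has one action. In particular, $|A|\leq2^{M-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every strategy that the algorithm assigns to a player $q$ is supported on $S_q$. If the algorithm is stopped, then the least loss in $S_p$ exceeds $\eta$ for the returned player $p$, and we have the first outcome.

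Otherwise, $P$ is a $1$-plan of cost at most $D_1$. From $D_j+\eta\leq3(D_{j+1}+\eta)$ we get $D_1<2\cdot3^{g-1}\eta\leq\frac23$. Hence
\begin{equation}\label{eq:entries}
\ell_p(w)\leq\tfrac56\qquad\text{for every entry }(p,w)\in P .
\end{equation}
Let $p\in G$ and $a\in A_p$. There is an entry $(p,w)$ with $w_p=a$. Closedness gives $w\in A$, and $w$ backs $a$ by~\eqref{eq:entries}. So $A$ is a $G$-core. The size bounds follow from Lemma~\ref{lem:plan}, and their product is $2^{g(g+1)/2-1}\leq 2^{M-1}$.
\end{proof}

We turn to Algorithm 1. Call a triple $(S,H,A)$ \emph{valid} if:
\begin{enumerate}
\item[(V1)] $S$ is a box with $S_q=[n]$ for every $q\notin H$;
\item[(V2)] $A$ is an $H$-core that satisfies the size bounds of Lemma~\ref{lem:core}, with $H$ in place of $G$;
\item[(V3)] for every $q\in H$, every action in $S_q$ is backed by some pure profile of $A$.
\end{enumerate}
Note that $A$ need not be contained in $S$.

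\begin{lemma}[Step 2]\label{lem:lists}
Every call of $\Solve$ receives a valid triple. Whenever Step 2(c) is reached, $p$ belongs to $G$, and $Z$ is a blocking list for $p$ in $S$ of length at most $k-|G|+1$. Algorithm 1 reaches Step 3 after fewer than $2^k$ runs of Algorithm 2.
\end{lemma}
\begin{proof}
The initial triple is valid. Consider a call with a valid triple $(S,H,A)$. The set $L$ stays disjoint from $H$, so $G\supsetneq H$ in every iteration. If $q\notin G$, then $S'_q=S_q=[n]$. Thus a triple $(S',G,A')$ passed in Step 2(b) satisfies (V1). It satisfies (V2) by Lemma~\ref{lem:core}, and (V3) because $r\in A'$.

We prove the claim on $Z$ by downward induction on $|G|$. In Step 2(a) it follows from Lemma~\ref{lem:core}. If $S'_p$ is empty in Step 2(b), then $p\in G$ and $r$ backs no action of $S_p$, so $r$ blocks them all. Otherwise, $(p,Z')$ was returned by the recursive call. That call returns only players of $G$, and all its iterations use sets of size at least $|G|+1$. By induction, $Z'$ is a blocking list for $p$ in $S'\subseteq S$ of length at most $k-|G|$. The profile $r$ lies in $A'\subseteq S$ and backs no action of $S_p\setminus S'_p$. Appending $r$ therefore gives a blocking list for $p$ in $S$.

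Every completed iteration either ends the call or removes one player from $G$. So a call with $|H|=h$ has at most one iteration for each value $|G|=k,k-1,\ldots,h+1$. Let $F(h)$ be the largest number of runs of Algorithm 2 in such a call, including its recursive calls. Then $F(k)=0$ and $F(h)\leq\sum_{g=h+1}^k(1+F(g))$, which gives $F(h)\leq2^{k-h}-1$. The initial call has $H=\emptyset$ and cannot return in Step 2(c). Hence some call reaches Step 3.
\end{proof}

\begin{lemma}[Step 3]\label{lem:output}
The output $x$ is a well-defined profile in which every player is $c_k$-low or $c_k$-high.
\end{lemma}
\begin{proof}
Consider the call $\Solve(S,H,A)$ that reaches Step 3. There $L=[k]\setminus H$. By Lemma~\ref{lem:lists}, the $i$-th list stored in this call has length at most $i$. The lists thus have at most $M$ members in total, and at most $M-k$ if $H\neq\emptyset$. So $x$ is well defined, and if $H\neq\emptyset$, each player $q$ plays uniformly on $A_q$ with probability at least $1/M$.

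Let $p\in L$. By (V1), $S_p=[n]$, so every action $b\in[n]$ is blocked by some member of $Z_p$. Observation~\ref{obs:mix} gives
\[
\ell_p(b,x_{-p})\geq M^{-(k-1)}\cdot3^{-k}\geq c_k .
\]

Let $p\in H$. All stored profiles lie in $S$, so $\supp(x_p)\subseteq S_p\cup A_p$. By (V2) and (V3), every $a\in\supp(x_p)$ is backed by some $w\in A$. Each $q\neq p$ plays $w_q$ with probability at least $1/(M|A_q|)$. Observation~\ref{obs:mix} gives
\[
u_p(a,x_{-p})\geq\tfrac16\cdot M^{-(k-1)}\cdot2^{-(M-1)}\geq c_k . \qedhere
\]
\end{proof}

By Lemma~\ref{lem:output}, the output is a $(1-c_k)$-WSNE. The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}[Running time]\label{lem:time}
Algorithm 1 performs $2^{O(k)}n^k(\log n)^{k-1}$ arithmetic operations, and its running time is polynomial in the length of the input.
\end{lemma}
\begin{proof}
One run of Algorithm 2 makes at most $kT^{k-1}$ calls of $\Build$. Charge each round of Step 2 to the recursive call that it makes. A plan has at most $2^{k+1}$ entries, and the losses of one entry for all $c\in S_j$ can be computed with $O(kn^k)$ operations. The same bound holds for a response. Step 3 takes $O(T^2)=O(n^k)$ operations. Since $T=O(\log n)$ and there are fewer than $2^k$ runs, the stated bound follows. It is polynomial in $n^k$ because $n\geq2$.

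Each weight in Step 2(a) of $\Build$ is a product of at most $T$ numbers of the form $1+i/360^2$, with $0\leq i\leq360$. So each distribution $z^t$ has a common denominator of $O(\log n)$ bits. Every loss that we compute is an expectation of input entries under a product of such distributions. Hence all numbers have polynomial length.
\end{proof}

\section{A Better Guarantee for Three Players}
The parameters of Algorithm 1 were chosen to give a simple formula for all $k$. For $k=3$ we can take a larger $\eta$. We can also use the fact that the later members of a blocking list cause a loss above $\frac56$, and therefore need less probability than the first.

\begin{tcolorbox}[title={Algorithm 3: The three-player version of Algorithm 1}]
{\bf Input:} A three-player game.\\
{\bf Output:} A $0.99$-WSNE.

\medskip
Run Algorithm 1 with $\eta=\frac1{10}$, but output the following profile in Step 3. For each $p\in L\setminus\{q\}$, player $q$ follows the first member of $Z_p$ with probability $\frac13$, and each later member with probability $\frac19$. With the remaining probability she plays uniformly on $A_q$.
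\end{tcolorbox}

\begin{theorem}\label{thm:three}
Algorithm 3 computes a $0.99$-WSNE of any three-player game in polynomial time, using $O(n^3\log^2n)$ arithmetic operations.
\end{theorem}
\begin{proof}
In Lemmas~\ref{lem:core} and~\ref{lem:lists}, the value of $\eta$ was used only to prove~\eqref{eq:entries}. We check this inequality for $\eta=\frac1{10}$. If $g\leq2$, then $D_1\leq0.405$. If $g=3$, then $D_2=0.405$. By Lemma~\ref{lem:plan}, the entries of the first player then have loss at most $0.1$, and the others have total loss at most $2.05\cdot0.405=0.83025<\frac56$. So both lemmas remain true, as does Lemma~\ref{lem:time}.

The stored lists have lengths at most $1$, $2$ and $3$, in the order in which they were stored. A player uses at most two of them, with total probability at most $\frac23+\frac39=1$. So the output is well defined.

Let $p\in L$. Both of her opponents use $Z_p$. By Observation~\ref{obs:mix}, each of her actions has loss at least
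\[
\min\left\{\tfrac19\cdot\tfrac1{10},\ \tfrac1{81}\cdot\tfrac56\right\}>\tfrac1{100}.
\]

Let $p\in H$. As in Lemma~\ref{lem:output}, each action in her support is backed by some $w\in A$. We claim that her opponents play $w_{-p}$ with probability at least $\frac1{16}$.
\begin{itemize}
\item {\bf Case $|H|=3$.} No list is stored, and each $A_q$ has at most four actions. The probability is at least $(\frac14)^2$.
\item {\bf Case $|H|=2$.} One list of length one is stored, and each $A_q$ has at most two actions. The probability is at least $(\frac23\cdot\frac12)^2$.
\item {\bf Case $|H|=1$.} Here $A$ is a single profile. Each opponent belongs to $L$, so she uses just one list, of length at most two. The probability is at least $(1-\frac13-\frac19)^2$.
\end{itemize}
Thus every action in the support of $p$ pays at least $\frac1{96}$. Every player is $\frac1{100}$-low or $\frac1{100}$-high, as required.
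\end{proof}

\section{A Lower Bound}
We now show that the gap $1-\eps$ has to shrink at least exponentially with $k$. ETH for PPAD is the hypothesis that \textsc{End-of-Line} instances of size $N$ require time $2^{\widetilde\Omega(N)}$. We use it only through the following result.

\begin{lemma}[Rubinstein~\cite{Rub}]\label{lem:rub}
There is a constant $\eps_0>0$ such that, under ETH for PPAD, finding an $\eps_0$-NE of an $n\times n$ bimatrix game with payoffs in $[0,1]$ requires time $n^{\log^{1-o(1)}n}$.
\end{lemma}

\begin{theorem}\label{thm:lower}
There are constants $\beta>0$ and $k_0$ such that, under ETH for PPAD, for every fixed $k\geq k_0$, finding a $(1-2^{-\beta k})$-WSNE of a $k$-player game requires time $n^{\log^{1-o(1)}n}$. This holds even if all payoffs are $0$ or $1$.
\end{theorem}
\begin{proof}
We may assume that $\eps_0$ is rational. Put $m=\lfloor k/2\rfloor$, $\beta=\eps_0^2/80$ and $\rho=\exp(-\eps_0^2m/40)$. Choose $k_0$ so that $m\geq4/\eps_0$ and $2\rho<2^{-\beta k}$ for all $k\geq k_0$.

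Given a bimatrix game $(R,C)$, write $R(x,y)=x^TRy$ and $C(x,y)=x^TCy$. Create $m$ row players and $m$ column players. If $k$ is odd, add a player who always receives $0$ and affects nobody. Let $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ be the actions of the two groups, with empirical distributions $\bar a$ and $\bar b$. Row player $i$ receives $1$ if
\[
X_i:=R(a_i,\bar b)-R(\bar a,\bar b)\geq\eps_0/2,
\]
and $0$ otherwise. Column player $i$ receives $1$ if $C(\bar a,b_i)-C(\bar a,\bar b)\geq\eps_0/2$, and $0$ otherwise. For fixed $k$, this game can be written down in polynomial time.

Take a $(1-2^{-\beta k})$-WSNE, and let $\bar x$ and $\bar y$ be the averages of the strategies in the two groups. By Lemma~\ref{lem:rub}, it suffices to show that $(\bar x,\bar y)$ is an $\eps_0$-NE of $(R,C)$. Suppose not. By symmetry, we may assume that $R(a^*,\bar y)>R(\bar x,\bar y)+\eps_0$ for some row $a^*$. By averaging, some row player $i$ has an action $a'$ in her support with $R(a',\bar y)\leq R(\bar x,\bar y)$.

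Fix $a_i=a$ and draw the other actions from the equilibrium. By independence, the mean of $X_i$ is within $1/m\leq\eps_0/4$ of $R(a,\bar y)-R(\bar x,\bar y)$. Changing the action of another row player changes $X_i$ by at most $1/m$, and changing that of a column player changes it by at most $2/m$. The squares of these bounds sum to at most $5/m$. By the bounded differences inequality~\cite{McD}, $X_i$ deviates from its mean by at least $\eps_0/4$ in a given direction with probability at most
\[
\exp\left(-\frac{2(\eps_0/4)^2}{5/m}\right)=\rho .
\]
For $a=a^*$ the mean exceeds $3\eps_0/4$, so $a^*$ pays at least $1-\rho$. For $a=a'$ the mean is at most $\eps_0/4$, so $a'$ pays at most $\rho$. The difference is at least $1-2\rho>1-2^{-\beta k}$, although $a'$ is in the support of player $i$. This is a contradiction.
\end{proof}

\section{Discussion}
We have shown that, for any number of players, a WSNE with a nontrivial guarantee that is independent of the number of actions can be found in polynomial time. We have not determined the best such guarantee, and three questions remain.
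\begin{itemize}
\item {\bf The exponent.} Is the best polynomial-time value of $1-\eps$ closer to $2^{-k}$ or to $2^{-k^2}$? In our analysis, the quadratic exponent comes only from the size of the core, which doubles with each player. All other losses amount to a factor $2^{O(k\log k)}$. A version of Lemma~\ref{lem:core} with polynomially many actions per player, in terms of $k$, would give $1-2^{-O(k\log k)}$.
\item {\bf Three players.} We do not expect $0.99$ to be close to optimal, and Theorem~\ref{thm:lower} applies only to large $k$. Can the two-player guarantee of $\frac12+\delta$ be matched for three players, or is it already hard?
\item {\bf Communication.} Algorithm 2 makes only polylogarithmically many best-response computations for fixed $k$. However, its weights combine the set $S_j$, which depends on the payoffs of player $j$, with the losses of other players. Can a nontrivial WSNE be found with polylogarithmic communication when each of $k\geq3$ players knows only her own payoffs?
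\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AHLNVW} Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu. Large supports are required for well-supported Nash equilibria. In \emph{APPROX/RANDOM}, 2015.
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8, 2012.
\bibitem{BCIKMP} C.~Borgs, J.~Chayes, N.~Immorlica, A.~T. Kalai, V.~Mirrokni, and C.~Papadimitriou. The myth of the folk theorem. \emph{Games and Economic Behavior}, 70, 2010.
\bibitem{BGR} P.~Briest, P.~W. Goldberg, and H.~R\"oglin. Approximate equilibria in games with few players. arXiv:0804.4524, 2008.
\bibitem{CCT} X.~Chen, Y.~Cheng, and B.~Tang. Well-supported versus approximate Nash equilibria: query complexity of large games. In \emph{ITCS}, 2017.
\bibitem{CDT} X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM}, 56, 2009.
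\bibitem{CDFFJS} A.~Czumaj, A.~Deligkas, M.~Fasoulakis, J.~Fearnley, M.~Jurdzi\'nski, and R.~Savani. Distributed methods for computing approximate equilibria. \emph{Algorithmica}, 81, 2019.
\bibitem{CFJ} A.~Czumaj, M.~Fasoulakis, and M.~Jurdzi\'nski. Approximate well-supported Nash equilibria in symmetric bimatrix games. In \emph{SAGT}, 2014.
\bibitem{DGP} C.~Daskalakis, P.~W. Goldberg, and C.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing}, 39, 2009.
\bibitem{DMP} C.~Daskalakis, A.~Mehta, and C.~Papadimitriou. A note on approximate Nash equilibria. \emph{Theoretical Computer Science}, 410, 2009.
\bibitem{DFM} A.~Deligkas, M.~Fasoulakis, and E.~Markakis. A polynomial-time algorithm for 1/2-well-supported Nash equilibria in bimatrix games. \emph{SIAM Journal on Computing}, 52, 2023.
\bibitem{DFM-NE} A.~Deligkas, M.~Fasoulakis, and E.~Markakis. A polynomial-time algorithm for 1/3-approximate Nash equilibria in bimatrix games. \emph{ACM Transactions on Algorithms}, 19, 2023.
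\bibitem{DFHM-graph} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Tight inapproximability for graphical games. In \emph{AAAI}, 2023.
\bibitem{DFHM-pure} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: tight inapproximability for PPAD. \emph{Journal of the ACM}, 71, 2024.
\bibitem{DLWZ} X.~Deng, N.~Li, Z.~Wang, and J.~Zhang. Hardness amplification for approximate Nash equilibrium with constantly many players. arXiv:2610.25608, 2026.
\bibitem{FGSS} J.~Fearnley, P.~W. Goldberg, R.~Savani, and T.~B. S{\o}rensen. Approximate well-supported Nash equilibria below two-thirds. \emph{Algorithmica}, 76, 2016.
\bibitem{FS} Y.~Freund and R.~E. Schapire. Adaptive game playing using multiplicative weights. \emph{Games and Economic Behavior}, 29, 1999.
\bibitem{HHMS} K.~A. Hansen, T.~D. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen. Approximability and parameterized complexity of minmax values. In \emph{WINE}, 2008.
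\bibitem{HRS} S.~H\'emon, M.~de Rougemont, and M.~Santha. Approximate Nash equilibria for multi-player games. In \emph{SAGT}, 2008.
\bibitem{KS} S.~C. Kontogiannis and P.~G. Spirakis. Well supported approximate equilibria in bimatrix games. \emph{Algorithmica}, 57, 2010.
\bibitem{LL} D.~Li and H.~Li. A simple algorithm breaking the 1/3 barrier for approximate Nash equilibria in bimatrix games. arXiv:2610.05317, 2026.
\bibitem{LLD} H.~Li, D.~Li, and X.~Deng. Discovering expert-level Nash equilibrium algorithms with large language models. arXiv preprint, 2025.
\bibitem{LMM} R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.
\bibitem{Liu} Z.~Liu. Support contraction for well-supported Nash equilibria. arXiv:2608.00453, 2026.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{Nash} J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54, 1951.
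\bibitem{Rub} A.~Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. In \emph{FOCS}, 2016.
\bibitem{TDF} J.~Tang, S.~Ding, and C.~Fang. Breaking the one-player extension barrier: history-aware repair for multiplayer approximate Nash equilibria. arXiv:2611.06076, 2026.
\end{thebibliography}

\end{document}
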